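\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\one}{{\bf 1}}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{Lm}[Tm]{Lemma}
\newtheorem{Cr}[Tm]{Corollary}
\newtheorem{pr}[Tm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional Laplacian and L\'evy noise]
{Left-Inverses of the Fractional Laplacian for All Exponents
and Pathwise Solvability with L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Unser proved that the fractional Laplacian $(-\triangle)^{\gamma/2}$ on
$\RR^d$ has a unique dilation-invariant left-inverse with values in $L^p$ when
$p\ge1$ and neither $\gamma$ nor $\gamma-d+d/p$ is a nonnegative integer. We decide
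existence and uniqueness for every $\gamma>0$ and every $0<p\le\infty$, by means of a
criterion valid for rearrangement-invariant target spaces. We then study the equation
$(-\triangle)^{\gamma/2}\Phi=w$. For symmetric stable noise $w$ we determine exactly
when it has a self-similar solution. For an arbitrary L\'evy white noise, and $\gamma$
not an even integer, we prove that the equation can be solved path by path if and only
if the noise has mean zero and its large jumps satisfy an explicit entropy condition.
This condition is strictly stronger than integrability, and it is stronger for odd
$\gamma$ than for non-integer $\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cS$ and $\cD$ be the spaces of real Schwartz functions and of compactly
supported smooth functions on $\RR^d$, and write
$\hat f(\xi)=\int e^{-i\langle x,\xi\rangle}f(x)dx$. For $\gamma>0$, the
{\em fractional Laplacian} $\cL=(-\triangle)^{\gamma/2}$ is the Fourier multiplier
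with symbol $|\xi|^\gamma$. It is a bijection of the space $\cS_\infty$ of Schwartz
functions all of whose moments vanish. Sun and Unser \cite{SU} studied its
left-inverses in order to solve
\begin{equation}\label{spde}
(-\triangle)^{\gamma/2}\Phi=w
\end{equation}
for a white noise $w$. The purpose of this paper is to replace their sufficient
conditions, both for the operator and for the equation, by necessary and sufficient ones.

A linear map $I$ defined on $\cS$ is a {\em left-inverse} of $\cL$ if
\begin{equation}\label{left.def}
I\cL f=f\quad\text{whenever } f\in\cS\text{ and }\cL f\in\cS.
\end{equation}
This holds precisely when $I$ has a linear extension to $\cS+\cL\cS$ with $I\cL f=f$
for all $f\in\cS$. It is {\em dilation-invariant} if
$I\delta_t=t^{-\gamma}\delta_tI$ for $t>0$, where $\delta_tf(x)=f(tx)$. No other power
of $t$ is compatible with \eqref{left.def}. Left-inverses whose values are measurable
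functions are always required to be continuous for local convergence in measure. If
the values lie in $L^p$, the closed graph theorem makes this equivalent to continuity
into $L^p$, and for $p\ge1$ also to continuity into $\cS'$, which is the requirement
in \cite{SU}.

\smallskip
{\bf Question 1}: {\em For which $\gamma>0$ and $0<p\le\infty$ does $\cL$ have a
dilation-invariant left-inverse with values in $L^p$, and when is it unique?}
\smallskip

For $p\ge1$ this is Question 2 of \cite{SU}. Theorem 1.2 of that paper gives existence
and uniqueness when $\gamma$ and $\gamma-d+d/p$ lie outside the set $\ZZ_+$ of
nonnegative integers; the operator is denoted there by $I_{\gamma,p}$. Our first result
answers the question in all cases. We call the pair $(d,\gamma)$ {\em exceptional} if
$d=1$ and $\gamma$ is an even integer, so that $\cL$ is an ordinary differential operator.

\begin{Tm}\label{lp.tm}
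Let $\gamma>0$, $0<p\le\infty$ and $H=\gamma-d+d/p$. The number of dilation-invariant
left-inverses of $\cL$ with values in $L^p$ is as follows.
\begin{itemize}
\item[(i)] If $H\notin\ZZ_+$, there is exactly one.
\item[(ii)] If $H\in\ZZ_+$ and $p<\infty$, there is none, unless $(d,\gamma)$ is
exceptional, in which case there is exactly one.
\item[(iii)] If $H\in\ZZ_+$ and $p=\infty$, there is none when $H$ is even, and there
are infinitely many when $H$ is odd.
\end{itemize}
\end{Tm}

For $1<p<\infty$, Question 1 is dual to the problem of realizing a homogeneous Sobolev
space compatibly with dilations. The obstruction at $H\in\ZZ_+$ is known in that setting
from the work of Bourdaud \cite{B88,B11}, and we claim no novelty for it in that range.
In dimension one, scale-invariant integrators of complex order are constructed in
\cite{AFU}. We deduce Theorem \ref{lp.tm} from Theorem \ref{sym.tm}, which uses no
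duality and applies to any rearrangement-invariant target space.

A left-inverse $I$ leads to the process $\Phi(f)=w(If)$, provided that $If$ can be
integrated against $w$. This is a {\em weak solution} of \eqref{spde}: a linear map from
$\cS$ to random variables, continuous in probability, with $\Phi(\cL f)=w(f)$ whenever
$f,\cL f\in\cS$. Sufficient conditions for this construction are given in
\cite{SU,FAU,FH,FU}. A weak solution is {\em self-similar} if there is an $H\in\RR$ such
that $\Phi(t^{d+H}\delta_tf)$ and $\Phi(f)$ have the same law for all $f\in\cS$ and $t>0$.

\smallskip
{\bf Question 2}: {\em When does \eqref{spde} with stable noise have a self-similar
weak solution?}
\smallskip

Fageot and Unser \cite{FU} obtain such a solution for symmetric $\alpha$-stable noise
under the hypothesis that a dilation-invariant left-inverse into $L^\alpha$ exists. For
the Gaussian theory see \cite{Dob}. Our second result shows that this hypothesis is also
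necessary, even if $\Phi$ may depend nonlinearly on $w$ or on additional randomness.

\begin{Tm}\label{stable.tm}
Let $\gamma>0$ and $0<\alpha\le2$, and let $w$ be the white noise with
$\E e^{iw(g)}=\exp(-\|g\|_\alpha^\alpha)$, $g\in L^\alpha$. Then \eqref{spde} has a
self-similar weak solution if and only if $\gamma-d+d/\alpha\notin\ZZ_+$ or $(d,\gamma)$
is exceptional. This solution is unique.
\end{Tm}

The notion of weak solution says nothing about applying $\cL$ to a sample path of $\Phi$.
Put
\[
W(x)=(1+|x|)^{-d-\gamma},\qquad \|u\|_W=\int_{\RR^d}|u|W,\qquad
L^1_W=\{u:\|u\|_W<\infty\}.
\]
For $u\in L^1_W$, the distribution $\cL u$ is defined in the usual way \cite{Sil} by
$\langle\cL u,f\rangle=\int u\,\cL f$, $f\in\cD$. Sample paths need not be functions. We
therefore say that $u\in\cD'$ {\em solves} $\cL u=v$ if, for every $\varphi\in\cD$, we have
$u*\varphi\in L^1_W$ and $\cL(u*\varphi)=v*\varphi$. A {\em pathwise solution} of
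\eqref{spde} is a solution in this sense for a given realization of $w$.

\smallskip
{\bf Question 3}: {\em For which L\'evy white noises does \eqref{spde} have a pathwise
solution?}
\smallskip

For even $\gamma$ no growth restriction is needed, since $\cL$ is then a differential
operator which maps $\cD'$ onto itself. For $0<\gamma<2$, the equation with data in $L^p$,
$1<p<\infty$, has recently been solved in \cite{LOW}, but white noise does not decay at
infinity. Our third and main result answers Question 3 for every order that is not even.

To state it, we recall the L\'evy--It\^o decomposition (see \cite{DH}) of a L\'evy white
noise with L\'evy measure $\nu$:
\begin{equation}\label{levyito}
w=w_0+w_1,\qquad w_1=b+\sum_ia_i\,\delta(\cdot-x_i).
\end{equation}
Here $b\in\RR$, and the $(x_i,a_i)$ are the points of a Poisson measure with intensity
$dx\,d\nu(a)$ on $\RR^d\times\{|a|>1\}$. The term $w_0$ consists of the Gaussian part and
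the compensated small jumps, so that $\E|w_0(g)|^2$ is a constant multiple of $\|g\|_2^2$.
For $l\in\ZZ_+$ we set
\begin{equation}\label{ql.def}
(t_l,\tau_l)=\begin{cases}(2^l,\,1)&\text{if }\gamma\notin\ZZ,\\
(2^{2^l-1},\,2^l)&\text{if $\gamma$ is odd},\end{cases}
\qquad q_l=\tau_l\int_{t_l<|a|\le t_{l+1}}|a|\,d\nu(a).
\end{equation}

\begin{Tm}\label{path.tm}
Let $\gamma>0$ not be an even integer, and let $w$ be any L\'evy white noise. If
\begin{equation}\label{entropy}
\sum_{l=0}^\infty q_l\,(1+|\log q_l|)<\infty
\end{equation}
(with $0\log0=0$) and
\begin{equation}\label{mean}
b+\int_{|a|>1}a\,d\nu(a)=0,
\end{equation}
then almost surely \eqref{spde} has a pathwise solution, unique up to a polynomial of
degree less than $\gamma$. In all other cases, almost surely it has no pathwise solution.
\end{Tm}

For non-integer $\gamma$, condition \eqref{entropy} holds if $|a|\log\log|a|$ is
$\nu$-integrable at infinity, but a finite mean is not enough. For example, a density
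equal to $a^{-2}(\log|a|)^{-1}(\log\log|a|)^{-\beta}$ for large $|a|$ gives a finite mean
when $\beta>1$, and satisfies \eqref{entropy} exactly when $\beta>2$. For odd $\gamma$,
integrability of $|a|\log|a|$ at infinity is necessary and not sufficient. In both cases,
symmetric $\alpha$-stable noise admits pathwise solutions exactly when $\alpha>1$.

The closest criteria known to us are that of Dalang and Humeau \cite{DH} for $w$ to be
tempered, and that of Li, Qi and Rosalsky \cite{LQR} for the almost sure convergence of
$\sum|S_n|/n^2$ for a random walk $S_n$. The latter suggested the truncation of the jumps
used in our existence proof.

Theorem \ref{path.tm} also identifies the equation satisfied by the paths of the weak
solution constructed in \cite[Theorem 1.3]{SU}.

\begin{Cr}\label{su.cr}
Let $\gamma>0$ be a non-integer. Let $w=\sum a_i\delta(\cdot-x_i)$ be a white Poisson noise
of rate $\lambda$ whose amplitude law $P$ has a finite mean $\bar a$, and let
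$P_\gamma w(f)=\sum a_iI_{\gamma,1}f(x_i)$, $f\in\cD$. If $\nu=\lambda P$ satisfies
\eqref{entropy}, then a version of $P_\gamma w$ is a pathwise solution of
$\cL\Phi=w-\lambda\bar a$. If \eqref{entropy} fails, or if $\bar a\ne0$, then almost surely
$\cL\Phi=w$ has no pathwise solution.
\end{Cr}

The paper is organized as follows. Section \ref{grp.sec} collects the properties of the
Riesz kernel and of its Taylor remainders for all $\gamma>0$. In Section \ref{irp.sec} we
treat rearrangement-invariant target spaces and prove Theorem \ref{lp.tm}. Section
\ref{weak.sec} is devoted to weak solutions and to Theorem \ref{stable.tm}. Theorem
\ref{path.tm} and Corollary \ref{su.cr} are proved in Section \ref{path.sec}.

Throughout, $B$ is the unit ball, $j$ is a multi-index, and $C,c$ are positive constants
that may change from line to line. We write $C(f)$ for a continuous seminorm of $f\in\cS$.

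\section{Generalized Riesz Potentials}\label{grp.sec}

We use the following classical facts \cite[Chapter II]{GS}. The inverse Fourier transform
$E_\gamma$ of $|\xi|^\gamma$ is a multiple of $|x|^{-d-\gamma}$ away from the origin. For a
suitable constant $c_\gamma\ne0$, the locally integrable function
\[
K(x)=\begin{cases}c_\gamma|x|^{\gamma-d}&\text{if }\gamma-d\notin2\ZZ_+,\\
c_\gamma|x|^{\gamma-d}\log|x|&\text{if }\gamma-d\in2\ZZ_+\end{cases}
\]
satisfies $\hat K(\xi)=|\xi|^{-\gamma}$ away from the origin. Put $k_0=-1$ in the first case
and $k_0=\gamma-d$ in the second, and let
\[
\rho_n(x)=|x|^{\gamma-d-n},\qquad n\in\ZZ_+.
\]
Derivatives of $K$ are taken pointwise on $\RR^d\setminus\{0\}$. For $|j|>k_0$, the function
$\partial^jK$ is homogeneous of degree $\gamma-d-|j|$. Unless $(d,\gamma)$ is exceptional, $K$
is not a polynomial on any open set. By analyticity and parity, for each $n\in\ZZ_+$ there is
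then a $j$ with $|j|=n$ and $\partial^jK\ne0$ almost everywhere.

Fix an even $\phi\in\cD$ equal to one near the origin, and define $\psi_j,\psi_{j,t}\in\cS$ by
\begin{equation}\label{psi.def}
\widehat{\psi_j}(\xi)=(i\xi)^j\phi(\xi),\qquad \psi_{j,t}=t^{d+|j|}\delta_t\psi_j .
\end{equation}
The Fourier transform of $\psi_{j,t}$ is $(i\xi)^j\phi(\xi/t)$, so
$\psi_{j,t}-\psi_j\in\cS_\infty$. The space $\cS_\infty$ and the $\psi_j$ span a dense subspace
of $\cS$, because a tempered distribution annihilating them is a polynomial whose derivatives
all vanish at the origin.

\subsection{Polynomial decay and left-inverse}

\begin{Lm}\label{basic.lm}
Let $\gamma>0$ and $f\in\cS$.
\begin{itemize}
\item[(i)] $|\cL f|\le C(f)W$.
\item[(ii)] $K*\cL f=f$, and $\int Q\,\cL f=0$ for every polynomial $Q$ of degree less than
$\gamma$.
\item[(iii)] If $\gamma$ is not an even integer and $\cL f\in\cS$, then $f\in\cS_\infty$.
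\end{itemize}
\end{Lm}

\begin{proof}
(i) The kernel $E_\gamma$ is the sum of a compactly supported distribution and a function
bounded by $CW$.

(ii) For $0<\epsilon<1$ let $\hat f_\epsilon=(1-\phi(\cdot/\epsilon))\hat f$. Both identities
hold for $f_\epsilon$, since $\hat f_\epsilon$ vanishes near the origin. We have
$f-f_\epsilon=\epsilon^d\delta_\epsilon g_\epsilon$, where the functions
$\hat g_\epsilon=\phi\,\hat f(\epsilon\cdot)$ are bounded in $\cS$. Hence $f_\epsilon\to f$
uniformly, and $|\cL(f-f_\epsilon)(y)|\le C(\epsilon^{-1}+|y|)^{-d-\gamma}$ by (i). Since $Q$ and
$K(x-\cdot)$ belong to $L^1_W$, dominated convergence gives the claim.

(iii) Otherwise let $Q$ be the first nonzero homogeneous term in the Taylor series of $\hat f$
at the origin. Smoothness of $|\xi|^\gamma\hat f$ forces $|\xi|^\gamma Q$ to be a homogeneous
polynomial of degree $\gamma+\deg Q$. It has the parity of $Q$, so $\gamma$ is an even integer.
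\end{proof}

In particular, every left-inverse equals $f\mapsto K*f$ on $\cS_\infty$.

\subsection{Taylor remainders and dilation-invariance}

For an integer $k\ge k_0$ and $x\ne0$, define
\begin{equation}\label{Ik.def}
K_k(x,y)=K(x-y)-\sum_{|j|\le k}\frac{(-y)^j}{j!}\partial^jK(x),\qquad
I^{(k)}f(x)=\int K_k(x,y)f(y)dy .
\end{equation}
This is the correction of \cite{SU}, written in the spatial domain. In this form it also makes
sense for integer $\gamma$ and for $k\ge\gamma$, where $I^{(k)}f$ need not be locally integrable.
To describe its singularity at the origin, let
\[
\sigma_{-1}=0,\qquad \sigma_{k_0}(x)=\big|\log|x|\big|\ \text{ if }k_0\ge0,\qquad
\sigma_k=\rho_k\ \text{ if }k>k_0 .
\]

\begin{pr}\label{Ik.pr}
For every $k\ge k_0$, the operator $I^{(k)}$ is a dilation-invariant left-inverse of $\cL$, and
\begin{equation}\label{Ik.bound}
|I^{(k)}f|\le C(f)\big((1+\sigma_k)\one_B+\rho_{k+1}\one_{B^c}\big).
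\end{equation}
\end{pr}

\begin{proof}
Taylor's formula gives
\begin{equation}\label{taylor}
|K_k(x,y)|\le C|y|^{k+1}\rho_{k+1}(x)\qquad\text{for }|y|\le|x|/2 .
\end{equation}
The integral over $|y|>|x|/2$ in \eqref{Ik.def} decreases faster than every power of $|x|$.
This proves \eqref{Ik.bound} on $B^c$. On $B$ it holds because $K*f$ is bounded there.

We have $K(tx)=t^{\gamma-d}(K(x)+Q(x)\log t)$, where $Q=0$ if $k_0=-1$ and $Q$ is the polynomial
$c_\gamma|x|^{k_0}$ otherwise. The Taylor remainder of $Q$ of order $k$ is zero. So $K_k$ is jointly
homogeneous of degree $\gamma-d$, and $I^{(k)}$ is dilation-invariant.

Suppose that $f,\cL f\in\cS$. By Lemma \ref{basic.lm}(ii), it remains to see that the sum in
\eqref{Ik.def} contributes nothing to $I^{(k)}\cL f$. If $\gamma$ is not even, this follows from
Lemma \ref{basic.lm}(iii). If $\gamma$ is even, integrate by parts in $y$. The sum becomes a Taylor
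polynomial of $y\mapsto(\cL K)(x-y)$ at $y=0$, and $\cL K=\delta$ vanishes near $x$.
\end{proof}

Computing the moments of $\psi_j$, we find
\begin{equation}\label{Ikpsi}
I^{(k)}\psi_j=\begin{cases}K*\psi_j-\partial^jK&\text{if }|j|\le k,\\
K*\psi_j&\text{if }|j|>k.\end{cases}
\end{equation}
Together with \eqref{Ik.bound}, this gives
\begin{equation}\label{psi.asym}
K*\psi_j=\partial^jK+O(\rho_{|j|+1})\quad\text{on }B^c,\qquad |j|>k_0 .
\end{equation}

\subsection{Translation-invariance}

We record how the theory of homogeneous distributions settles the orders left out of
\cite[Theorem 1.1]{SU}. This standard argument is not used later.

\begin{pr}
Continuous left-inverses $\cS\to\cS'$ that are invariant under both translations and dilations
exist if and only if $\gamma-d\notin2\ZZ_+$. There is exactly one if and only if
$\gamma-d\notin\ZZ_+$.
\end{pr}

\begin{proof}
Such an operator is convolution with a distribution that is homogeneous of degree $\gamma-d$. Its
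action on $\cS_\infty$ shows that this distribution is $K+Q$ for a polynomial $Q$. If $k_0\ge0$, no
polynomial can cancel the logarithm. If $k_0=-1$, then $K+Q$ is homogeneous of degree $\gamma-d$
exactly when $Q$ is. Every such $Q$ gives a left-inverse by Lemma \ref{basic.lm}(ii).
\end{proof}

\section{Integrable Riesz Potentials}\label{irp.sec}

A nonzero linear space $X$ of measurable functions on $\RR^d$, modulo null functions, is called
{\em rearrangement-invariant} if $g\in X$ and $|\{|f|>s\}|\le|\{|g|>s\}|$ for all $s>0$ imply
$f\in X$. No topology on $X$ is assumed. Lebesgue, Lorentz and Orlicz spaces are examples.

Such a space contains all bounded functions of bounded support. It also has the following
{\em cone property}: if $F$ is radial and $F\one_\Gamma\in X$ for a measurable cone $\Gamma$ of
positive measure, then $F\in X$. To see this, split $\RR^d$ into finitely many cones whose solid
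angles do not exceed that of $\Gamma$.

\subsection{Existence and uniqueness in rearrangement-invariant spaces}

\begin{Tm}\label{sym.tm}
Let $\gamma>0$ with $(d,\gamma)$ not exceptional, let $X$ be rearrangement-invariant, and set
\[
k=\inf\{n\in\ZZ:\ n\ge k_0,\ \rho_{n+1}\one_{B^c}\in X\}.
\]
Then $\cL$ has a dilation-invariant left-inverse with values in $X$ if and only if $k<\infty$ and
$\sigma_k\one_B\in X$. In that case $I^{(k)}$ is one. It is the only one if no $\rho_n$,
$n\in\ZZ_+$, belongs to $X$, and there are infinitely many otherwise.
\end{Tm}

To prove Theorem \ref{sym.tm}, we need a version for measurable functions of the homogeneity
argument in \cite[Section 2.4]{SU}. It holds for all $d$ and $\gamma$.

\begin{Lm}\label{hom.lm}
Let $D$ be the difference of two dilation-invariant left-inverses. Then for each $j$ there is a
measurable function $\omega_j$ on the unit sphere with
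$D\psi_j(x)=\rho_{|j|}(x)\omega_j(x/|x|)$ almost everywhere. If all $D\psi_j$ vanish, then $D=0$.
\end{Lm}

\begin{proof}
Since $D$ vanishes on $\cS_\infty$, we have
$D\psi_j=D\psi_{j,t}=t^{d+|j|-\gamma}\delta_tD\psi_j$ almost everywhere, for each $t>0$. Fubini's
theorem in polar coordinates gives the first claim. The second follows from continuity and the
density statement after \eqref{psi.def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym.tm}]
The sufficiency is Proposition \ref{Ik.pr}. For the necessity, let $I$ be a dilation-invariant
left-inverse with values in $X$, and put $D=I-I^{(k_0)}$. We first claim that
\begin{equation}\label{forced}
D\psi_j=-\partial^jK\qquad\text{if }|j|>k_0\text{ and }\rho_{|j|}\one_{B^c}\notin X .
\end{equation}
Indeed, $I\psi_j=D\psi_j+\partial^jK+O(\rho_{|j|+1})$ on $B^c$ by \eqref{Ikpsi} and
\eqref{psi.asym}. Suppose that the homogeneous function $D\psi_j+\partial^jK$ is nonzero. Then
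$|I\psi_j|\ge c\rho_{|j|}$ on a cone of positive measure, outside a large ball. The cone property
gives $\rho_{|j|}\one_{B^c}\in X$, which proves the claim. There is nothing more to show if $k=-1$,
and three cases remain.

{\em Case I: $k=\infty$.} For each $n>k_0$ choose $j_n$ of length $n$ with $\partial^{j_n}K\ne0$
almost everywhere. Choose $A_n$ with $|A_n\partial^{j_n}K|\ge1$ on at least half of $B$. As
$t\to0$, the derivatives of order less than $n$ of $\xi^{j_n}\phi(\xi/t)$ tend to zero uniformly,
and their supports shrink. We can therefore choose $\epsilon_n>0$ such that
$f_n=A_n\psi_{j_n,\epsilon_n}\to0$ in $\cS$. By \eqref{forced}, $Df_n=-A_n\partial^{j_n}K$ does not
tend to zero in measure on $B$. This contradicts continuity, so this case does not occur.

{\em Case II: $k_0<k<\infty$.} Then $\rho_k\one_{B^c}\notin X$. Choose $j$ of length $k$ with
$\partial^jK\ne0$. By \eqref{forced}, $I\psi_j=K*\psi_j-\partial^jK$. Since $K*\psi_j$ is bounded on
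$B$, we get $\one_B\partial^jK\in X$, and hence $\rho_k\one_B\in X$ by the cone property.

{\em Case III: $k=k_0\ge0$.} Choose $j$ of length $k_0$ such that the constant
$A=\partial^j(c_\gamma|x|^{k_0})$ is nonzero. By \eqref{Ikpsi} and Lemma \ref{hom.lm},
\[
I\psi_j(x)=-A\log|x|+\omega_j(x/|x|)+O(1),\qquad x\in B .
\]
The function $\omega_j$ is bounded on a set of positive measure, so the cone property gives
$\sigma_{k_0}\one_B\in X$.

We turn to uniqueness. If two such left-inverses have a nonzero difference $D$, then some
$D\psi_j\in X$ is nonzero. Lemma \ref{hom.lm} and the cone property give $\rho_{|j|}\in X$.
Conversely, suppose that $\rho_n\in X$. Let $Q$ be a nonzero homogeneous polynomial of degree $n$,
harmonic if $d\ge2$. Then $\int Q\,\cL f=0$ whenever $f,\cL f\in\cS$. This follows from Lemma
\ref{basic.lm}(iii) if $\gamma$ is not even, and from integration by parts if $\gamma$ is even, as
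then $d\ge2$. So every multiple of $f\mapsto\rho_n\int Qf$ may be added to $I^{(k)}$.
\end{proof}

For instance, let $(d,\gamma)$ be non-exceptional, $p<\infty$ and $H=\gamma-d+d/p\in\ZZ_+$. Then
$\rho_H=|x|^{-d/p}$. So there is no dilation-invariant left-inverse into the Lorentz space $L^{p,q}$
for any $q<\infty$, while there are infinitely many into $L^{p,\infty}$.

\subsection{Proof of Theorem \ref{lp.tm}}

Assume first that $(d,\gamma)$ is not exceptional, and apply Theorem \ref{sym.tm} to $X=L^p$. For
$p<\infty$ we have $\rho_n\one_{B^c}\in L^p$ exactly when $n>H$, and $\rho_n\one_B\in L^p$ exactly when
$n<H$. Hence $k=\max(k_0,\lfloor H\rfloor)$, and no $\rho_n$ is in $L^p$. Since $H>\gamma-d$, the
condition $\sigma_k\one_B\in L^p$ fails exactly when $H\in\ZZ_+$. For $p=\infty$ we have $H=\gamma-d$
and $k=\max(k_0,\lceil H\rceil-1)$. Then $\sigma_k$ is unbounded on $B$ exactly when $H\in2\ZZ_+$, and
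$\rho_n\in L^\infty$ exactly when $n=H$.

In the exceptional case $K=c_\gamma|x|^{\gamma-1}$, and its derivatives of order at least $\gamma$
vanish off the origin. So $I^{(k)}=I^{(\gamma-1)}$ for all $k\ge\gamma-1$. By \eqref{Ik.bound},
$I^{(\gamma-1)}f$ is bounded and rapidly decreasing, and thus lies in every $L^p$. For $p<\infty$,
uniqueness follows from Lemma \ref{hom.lm}. For $p=\infty$ the number $H=\gamma-1$ is odd, and we may
add any multiple of the map sending $f$ to the constant $\int y^{\gamma-1}f(y)dy$. \qed

\section{Sparse Stochastic Processes}\label{weak.sec}

\subsection{Poisson noise}

Theorem 1.3 of \cite{SU} assumes that $\gamma$ is not an integer and that the amplitudes are
integrable. Theorem \ref{sym.tm} gives the exact scope of that construction.

\begin{Cr}\label{poisson.cr}
Let $\gamma>0$ with $(d,\gamma)$ not exceptional, and let $w=\sum a_i\delta(\cdot-x_i)$ be a white
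Poisson noise whose amplitude law $P$ is not concentrated at zero. The following are equivalent.
\begin{itemize}
\item[(i)] There is a dilation-invariant left-inverse $I$ such that, for each $f\in\cS$, the series
$\sum a_iIf(x_i)$ converges absolutely almost surely.
\item[(ii)] $\int|a|^\epsilon dP(a)<\infty$ for some $\epsilon>0$.
\end{itemize}
One may take $I=I^{(k)}$ whenever $k+1>\gamma$ and $\int|a|^{d/(d+k+1-\gamma)}dP(a)<\infty$. The series
is then a weak solution of \eqref{spde}.
\end{Cr}

\begin{proof}
By Campbell's theorem \cite[Section 3.2]{King}, $\sum|a_ig(x_i)|<\infty$ almost surely if and only if
$\iint\min(1,|ag(x)|)\,dP(a)dx<\infty$. These functions $g$ form a rearrangement-invariant space $X$
containing all functions of bounded support. Integration in $x$ shows that $\rho_n\one_{B^c}\in X$ if
and only if $n>\gamma$ and $\int|a|^{d/(d+n-\gamma)}dP(a)<\infty$. Now apply Theorem \ref{sym.tm}. The
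last two assertions follow from Proposition \ref{Ik.pr}, with continuity in $f$ coming from
\eqref{Ik.bound}.
\end{proof}

\subsection{Proof of Theorem \ref{stable.tm}}

Every weak solution satisfies $\Phi(f)=w(K*f)$ on $\cS_\infty$. By scaling, the only possible
self-similarity exponent is therefore $H=\gamma-d+d/\alpha$.

Suppose that $H\notin\ZZ_+$ or that $(d,\gamma)$ is exceptional. Let $I$ be the operator of Theorem
\ref{lp.tm} with $p=\alpha$. Then $\Phi(f)=w(If)$ is a weak solution, and it is self-similar because
$\|I(t^{d+H}\delta_tf)\|_\alpha=\|If\|_\alpha$.

Let $D$ be the difference of two self-similar weak solutions. It vanishes on $\cS_\infty$, so
$D(t^{d+H}\delta_t\psi_j)=t^{H-|j|}D(\psi_j)$. The left side is tight in $t>0$, being a difference of
two variables with fixed laws. Hence $D(\psi_j)=0$ for $|j|\ne H$. The value $|j|=H$ occurs only in the
exceptional case. There $j\ge\gamma$ and $\psi_j=\pm\cL\psi_{j-\gamma}$, so again $D(\psi_j)=0$. By
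density, $D=0$.

Finally, suppose that $H\in\ZZ_+$, that $(d,\gamma)$ is not exceptional, and that $\Phi$ is a
self-similar weak solution. Note that $H>k_0$. Choose $j$ of length $H$ with $\partial^jK\ne0$. The
variables
\[
\Phi(\psi_j)-\Phi(\psi_{j,t})=w(K*\psi_j-K*\psi_{j,t}),\qquad t>0,
\]
are tight, so $\|K*\psi_j-K*\psi_{j,t}\|_\alpha$ is bounded in $t$. The dilation-invariance of
$I^{(k_0)}$ gives $K*\psi_{j,t}=t^{d/\alpha}\delta_t(K*\psi_j)$, which tends to zero pointwise as
$t\to0$. Fatou's lemma yields $K*\psi_j\in L^\alpha$. This contradicts \eqref{psi.asym}, since
$\partial^jK$ is nonzero and homogeneous of degree $-d/\alpha$. \qed

\section{Pathwise Solutions}\label{path.sec}

In this section $\gamma$ is not an even integer. We write $m=\lceil\gamma\rceil$,
$J_l=\{a:t_l<|a|\le t_{l+1}\}$ and
\[
\eta(q)=\int_0^1\min(1,q/s)\,ds .
\]
Thus $\eta(q)=q(1+|\log q|)$ for $q\le1$ and $\eta(q)=1$ for $q\ge1$. Each $q_l$ is finite, so
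\eqref{entropy} is equivalent to $\sum\eta(q_l)<\infty$.

For $y\ne0$ let $G_y(x)=K_{m-1}(y,x)$. This function differs from $K(x-y)$ by a polynomial in $x$ of
degree less than $\gamma$. By Lemma \ref{basic.lm}(ii),
\begin{equation}\label{green}
G_y\in L^1_W\quad\text{and}\quad\int G_y\,\cL f=f(y),\qquad f\in\cS .
\end{equation}
The function $y\mapsto\|G_y\|_W$ is locally integrable on $\RR^d$, because $\partial^jK$ is locally
integrable for $|j|<\gamma$.

\subsection{Weighted estimates for the kernel}

Fix $r\in(1,2]$ with $r(d-\gamma)<d$. For $V\ge1$ put
\[
S_V(x)=V^{1-1/r}\Big(\int_{|y|^d>V}|G_y(x)|^rdy\Big)^{1/r},\qquad
\ell(V)=\begin{cases}1&\text{if }\gamma\notin\ZZ,\\1+\log V&\text{if $\gamma$ is odd}.\end{cases}
\]
The logarithm in $\ell$ is the reason for the two cases in \eqref{ql.def}.

\begin{Lm}\label{kernel.lm}
The following estimates hold.
\begin{itemize}
\item[(i)] $\big\|\int_{|y|\le R}G_y\,dy\big\|_W\le C$ for all $R>0$.
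\item[(ii)] $\|G_y\|_W\le C|y|^{-d}\ell(|y|^d)$ for $|y|\ge1$.
\item[(iii)] $\big\|\sup_{V_1\le V\le V_2}S_V\big\|_W\le C\big(\ell(V_1)+\log(V_2/V_1)\big)$ for
$1\le V_1\le V_2$.
\end{itemize}
\end{Lm}

\begin{proof}
Recall that $G_y(x)$ is jointly homogeneous of degree $\gamma-d$. By \eqref{taylor},
\begin{equation}\label{G.far}
|G_y(x)|\le C|x|^m|y|^{\gamma-d-m}\qquad\text{for }|y|\ge2|x| .
\end{equation}

(i) The integral equals $R^\gamma u(x/R)$, where $u$ is $K*\one_B$ minus its Taylor polynomial of
degree $m-1$ at the origin. The function $K*\one_B$ is continuous, even, and smooth near the origin. So
$u(x)=O(|x|^{m'})$ there, where $m'$ is the least even integer with $m'\ge m$. Since $\gamma$ is not
even, $m'>\gamma$. At infinity, $u(x)=O(|x|^{\gamma-\epsilon})$ for some $\epsilon>0$. Hence the norm in
question is at most $\int|u(x)||x|^{-d-\gamma}dx<\infty$.

(ii) By \eqref{G.far}, the region $|x|\le|y|/2$ contributes at most $C|y|^{-d}\ell(|y|^d)$. On its
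complement we use $W(x)\le|x|^{-d-\gamma}$ and homogeneity, and obtain $C|y|^{-d}$.

(iii) For $|x|\le1/2$, \eqref{G.far} gives $S_1(x)\le C|x|^m$. Let $|x|>1/2$. The region $|y|\ge2|x|$
contributes at most $C|x|^{\gamma-d+d/r}$ to $S_1(x)$. On $1<|y|<2|x|$, the $L^r(dy)$ norms of $K(x-y)$
and of $x^j\partial^jK(y)$, $|j|<\gamma$, are at most
\[
C|x|^{\gamma-d+d/r}\log(2+|x|)\quad\text{and}\quad C|x|^{\max(|j|,\gamma-d+d/r)}\log^2(2+|x|),
\]
respectively. All these exponents are less than $\gamma$, so $S_1(x)\le C|x|^{\gamma-\epsilon}$ for some
$\epsilon>0$. Homogeneity gives $S_V(x)=R^\gamma S_1(x/R)$ with $R=V^{1/d}$. Therefore, with
$R_i=V_i^{1/d}$,
\[
\sup_{V_1\le V\le V_2}S_V(x)\le
C|x|^\gamma\min\big\{(|x|/R_1)^{m-\gamma},\,1,\,(|x|/R_2)^{-\epsilon}\big\}.
\]
Integration against $W$ completes the proof.
\end{proof}

\subsection{Existence}

We treat the two parts of \eqref{levyito} separately. Since $\cD$ is separable, Lemma \ref{basic.lm}(i)
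shows that it suffices to verify an equation $\cL u=v$, $u\in L^1_W$, almost surely for each fixed test
function.

\begin{pr}\label{small.pr}
Almost surely, $\cL\Phi_0=w_0$ has a pathwise solution.
\end{pr}

\begin{proof}
Let $\tilde G_y=G_y$ for $|y|>1$ and $\tilde G_y=K(\cdot-y)$ for $|y|\le1$. Then \eqref{green} also holds
for $\tilde G_y$. Let $g$ be a bounded function of compact support. We claim that, for some $\epsilon>0$,
\begin{equation}\label{L2}
\Big(\int|(g*\tilde G_y)(x)|^2dy\Big)^{1/2}\le C(1+|x|)^{\gamma-\epsilon}.
\end{equation}
By \eqref{G.far}, the region $|y|\ge C(1+|x|)$ contributes at most $C(1+|x|)^{\gamma-d/2}$. In the
remaining region we use $|g*K(z)|\le C(1+|z|)^{\gamma-d}\log(2+|z|)$ and estimate the polynomial terms one
by one. Each contribution is at most $C(1+|x|)^{\max(m-1,\gamma-d/2)}\log^2(2+|x|)$. This proves
\eqref{L2}.

Let $v_g(x)$ be a jointly measurable version of $w_0\big(y\mapsto(g*\tilde G_y)(x)\big)$. By \eqref{L2},
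$\E\|v_g\|_W<\infty$. The map $w_0$ is bounded from $L^2$ to the square-integrable random variables, so it
commutes with Bochner integrals. Hence \eqref{green} gives $\int v_g\cL f=w_0(g(-\cdot)*f)$ for $f\in\cD$,
that is, $\cL v_g=g*w_0$.

Now write $\delta=\sum_{j\in\{0,1\}^d}\partial^jg_j$ with $g_j$ bounded and compactly supported. For $d=1$
one differentiates a smoothly truncated Heaviside function, and for $d>1$ one takes tensor products. Then
$\Phi_0=\sum_j\partial^jv_{g_j}$ is a pathwise solution.
\end{proof}

\begin{pr}\label{large.pr}
If \eqref{entropy} and \eqref{mean} hold, then almost surely there is a $U\in L^1_W$ with $\cL U=w_1$.
\end{pr}

\begin{proof}
Let $N$ be the Poisson measure in \eqref{levyito}, and let $d\tilde N=dN-dy\,d\nu(a)$. For a scalar
integrand $g$,
\begin{equation}\label{moment}
\E\Big|\int g\,d\tilde N\Big|\le3\Big(\int|g|^rdy\,d\nu\Big)^{1/r}.
\end{equation}
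Indeed, we may assume that $\int|g|^r=1$. The part $|g|\le1$ then has variance at most one, and the part
$|g|>1$ has expected absolute value at most two.

For a bounded measurable set $A$ of pairs $(y,a)$, put $U(A)=\int_Aa\,G_y\,d\tilde N\in L^1_W$. By
\eqref{green},
\begin{equation}\label{UA}
\int U(A)\,\cL f=\int_Aaf(y)\,d\tilde N,\qquad f\in\cD .
\end{equation}
Let $\tilde q_l=\min(1,\max(q_l,2^{-l}))$ and $s_l=\tau_l/\tilde q_l$. Then
\[
q_l\le C\tilde q_l,\qquad\sum_l\eta(\tilde q_l)<\infty,\qquad\tau_l\le s_l\le4^l,\qquad
\ell(s_lt_{l+1})+\log\frac{t_{l+1}}{t_l}\le C\tau_l .
\]
We split $\RR^d\times J_l$ into the three sets
\[
A_l^1=\{|y|^d\le\tau_l|a|\},\quad A_l^2=\{\tau_l|a|<|y|^d\le s_l|a|\},\quad A_l^3=\{|y|^d>s_l|a|\}.
\]

{\em Near jumps.} The expected number of points in $\bigcup_lA_l^1$ is $|B|\sum q_l<\infty$, so there are
finitely many. By Lemma \ref{kernel.lm}(i), the compensator in $U(A_l^1)$ has norm at most
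$C\int_{J_l}|a|d\nu\le Cq_l$. Hence $\sum_l\|U(A_l^1)\|_W<\infty$ almost surely.

{\em Intermediate jumps.} By Lemma \ref{kernel.lm}(ii),
\[
\E\|U(A_l^2)\|_W\le C\tau_l\int_{A_l^2}|a||y|^{-d}dy\,d\nu
\le Cq_l\log\frac{s_l}{\tau_l}\le C\eta(\tilde q_l).
\]

{\em Far jumps.} Since $\int_{J_l}|a|d\nu=q_l/\tau_l\le C/s_l$, we have
\[
\int_{A_l^3}|aG_y(x)|^rdy\,d\nu=s_l^{1-r}\int_{J_l}|a|\,S_{s_l|a|}(x)^rd\nu
\le Cs_l^{-r}\sup_{s_lt_l\le V\le s_lt_{l+1}}S_V(x)^r .
\]
Apply \eqref{moment} for each $x$ and integrate against $W$. By Lemma \ref{kernel.lm}(iii) and dominated
convergence, the sequence $U(A_l^3\cap\{|y|\le n\})$ is Cauchy for the norm $\E\|\cdot\|_W$. Its limit
$U(A_l^3)$ satisfies \eqref{UA} and
\[
\E\|U(A_l^3)\|_W\le C\tau_l/s_l=C\tilde q_l .
\]

It follows that $U=\sum_l\big(U(A_l^1)+U(A_l^2)+U(A_l^3)\big)$ converges in $L^1_W$ almost surely. Summing
\eqref{UA} and using \eqref{mean}, we obtain
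\[
\int U\cL f=\sum_ia_if(x_i)-\int_{|a|>1}a\,d\nu\int f=w_1(f).\qedhere
\]
\end{proof}

\subsection{Non-existence}

\begin{pr}\label{nec.pr}
Suppose that the set $\Omega_1$ of outcomes for which $\cL\Phi=w_1$ has a pathwise solution is not
contained in a null set. Then \eqref{entropy} and \eqref{mean} hold.
\end{pr}

Fix an even nonnegative $\varphi\in\cD$ with support in $B$ and integral one. For each outcome in
$\Omega_1$, the function $v=\Phi*\varphi\in L^1_W$ satisfies
\begin{equation}\label{test}
w_1(\varphi*f)=\int v\,\cL f\qquad\text{for all }f\in\cD .
\end{equation}
No measurable dependence of $v$ on the outcome is needed. To prove Proposition \ref{nec.pr}, we use two
lemmas. The first turns \eqref{test} into a condition on $\nu$.

\begin{Lm}\label{test.lm}
Assume the hypothesis of Proposition \ref{nec.pr}. Let $F_n\in\cD$ be odd functions with
$\sum_n|\cL F_n|\le CW$, and put $g_n=\varphi*F_n$. Suppose that $g_n$ and $g_{n'}$ have disjoint supports
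whenever $n$ is large and $n'\ge n+5$. Let $\mu_n(s)$ be the $dy\,d\nu$ measure of
$\{(y,a):|a|>1,\ |ag_n(y)|>s\}$. Then
\[
\sum_n\int_0^1\min(1,\mu_n(s))\,ds<\infty .
\]
\end{Lm}

\begin{proof}
Let $Z_n=w_1(g_n)$. By \eqref{test}, $\sum|Z_n|\le C\|v\|_W<\infty$ on $\Omega_1$. So this series converges
with positive probability. For large $n$, the $Z_n$ are independent along each residue class modulo $5$.
The zero-one law and the three-series theorem give $\sum\E\min(1,|Z_n|)<\infty$.

Since $g_n$ is odd, the drift $b$ drops out, and $Z_n=\sum_ia_ig_n(x_i)$ is the sum of a Poisson number of
independent symmetric terms. L\'evy's inequality \cite[Proposition 2.3]{LT} states that
$\PP(\max|\xi_i|>s)\le2\PP(|\sum\xi_i|>s)$ for independent symmetric $\xi_i$. Hence
\[
\PP(|Z_n|>s)\ge\tfrac12(1-e^{-\mu_n(s)})\ge\tfrac14\min(1,\mu_n(s)).
\]
Integrate over $0<s<1$ and sum over $n$.
\end{proof}

The second lemma supplies additional test functions for odd orders. Let $\kappa(x)=x_1|x|^{-d-1}$, where
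$x_1$ now denotes the first coordinate. Let $\theta\in\cD$ be radial, with $\theta=1$ for $|x|^d\le1$ and
$\theta=0$ for $|x|^d\ge2$, and put $\kappa_0=(1-\theta)\kappa$. All derivatives of $\kappa_0$ are in $L^2$,
so $\cL\kappa_0$ is smooth and bounded.

\begin{Lm}\label{riesz.lm}
If $\gamma$ is odd, then $|\cL\kappa_0(x)|\le C(1+|x|)^{-d-\gamma-1}$.
\end{Lm}

\begin{proof}
The Fourier transform of ${\rm p.v.}\,\kappa$ is a multiple of $\xi_1/|\xi|$, and $|\xi|^{\gamma-1}\xi_1$ is a
polynomial. So $\cL\kappa_0=-E_\gamma*{\rm p.v.}(\theta\kappa)$ away from the origin. As $\theta\kappa$ is odd,
for large $|x|$ this is a multiple of
\[
\int\theta(y)\kappa(y)\big(|x-y|^{-d-\gamma}-|x|^{-d-\gamma}\big)dy=O(|x|^{-d-\gamma-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec.pr}]
Let $R_n=2^{n/d}$. Suppose that $|\cL h_0(x)|\le C(1+|x|)^{-d-\gamma-1}$, and let
$h_n=2^{-n}h_0(\cdot/R_n)$. Splitting the sum at $R_n=1+|x|$, we get
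\begin{equation}\label{sum}
\sum_{n\ge0}|\cL h_n(x)|\le C\sum_{n\ge0}R_n(R_n+|x|)^{-d-\gamma-1}\le CW(x).
\end{equation}
We first prove \eqref{entropy}, in two cases.

{\em Case I: $\gamma\notin\ZZ$.} Take an odd $F_0\in\cD$ supported in $1<|x|^d<2$, with $F_0\ge1$ on some
ball, and let $F_n=2^{-n}F_0(\cdot/R_n)$. Since $\int F_0=0$, we have
$|\cL F_0(x)|\le C(1+|x|)^{-d-\gamma-1}$. By \eqref{sum}, Lemma \ref{test.lm} applies.

For $n\ge n_0$, say, we have $g_n\ge2^{-n}$ on a set of measure at least $c2^n$. Also
$\nu(J_l)\ge2^{-l-1}q_l$. Hence
\[
\mu_n(s)\ge c2^{n-l}q_l\qquad\text{for }0\le l\le n\text{ and }2^{l-n-1}<s\le2^{l-n}.
\]
Lemma \ref{test.lm} now gives $\sum_{l\ge n_0}\sum_{n\ge l}\min(2^{l-n},q_l)<\infty$. The inner sum is at
least $\eta(q_l)$, as one sees by splitting the integral defining $\eta$ dyadically. This proves
\eqref{entropy}.

{\em Case II: $\gamma$ odd.} Let $\kappa_n=2^{-n}\kappa_0(\cdot/R_n)$. This function vanishes for
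$|x|^d\le2^n$ and equals $\kappa$ for $|x|^d\ge2^{n+1}$. For $l\ge2$ put $n_l=2^{l-2}$ and
\[
F_l=\sum_{n=n_l}^{2n_l-1}\kappa_n-\sum_{n=16n_l}^{17n_l-1}\kappa_n .
\]
Then $F_l\in\cD$ is odd and supported in $2^{n_l}\le|x|^d\le2^{17n_l}$, and it equals $n_l\kappa$ on
$2^{2n_l}\le|x|^d\le2^{16n_l}$. Each $\kappa_n$ occurs in at most two of the $F_l$. So
$\sum_l|\cL F_l|\le CW$ by Lemma \ref{riesz.lm} and \eqref{sum}. Since $17n_l<n_{l+5}$, Lemma \ref{test.lm}
applies.

Let $\Gamma$ be the cone $\{y_1>|y|/2\}$. There is a $c_0>0$ such that, for large $l$,
\[
g_l(y)\ge c_02^l|y|^{-d}\qquad\text{if }y\in\Gamma\text{ and }2^{3n_l}\le|y|^d\le2^{15n_l}.
\]
Let $2^{-l}\le s\le1$ and $a\in J_l$, so that $2^{4n_l-1}<|a|\le2^{8n_l-1}$. For large $l$, the set
\[
\{y\in\Gamma:\ |a|\le|y|^d<c_02^l|a|/s\}
\]
lies in the above range and has measure at least $c2^l|a|/s$. On this set $|ag_l(y)|>s$. Integrating over
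$a\in J_l$, we obtain $\mu_l(s)\ge cq_l/s$. Therefore
\[
\eta(q_l)\le2^{-l}+C\int_0^1\min(1,\mu_l(s))\,ds,
\]
and \eqref{entropy} follows from Lemma \ref{test.lm}.

It remains to prove \eqref{mean}. By \eqref{entropy}, the mean $M=b+\int_{|a|>1}a\,d\nu$ is finite. Take
$f\in\cD$ with integral one, and let $f_R=R^{-d}f(\cdot/R)$. Then $|\cL f_R(x)|\le C(R+|x|)^{-d-\gamma}$. By
\eqref{test} and dominated convergence, $w_1(\varphi*f_R)\to0$ on $\Omega_1$ as $R\to\infty$. On the other
hand, splitting the jumps at $|a|=T$ gives
\[
\E|w_1(\varphi*f_R)-M|\le CTR^{-d/2}+2\|f\|_1\int_{|a|>T}|a|\,d\nu .
\]
So $w_1(\varphi*f_R)\to M$ in mean, and almost surely along a subsequence. Hence $M=0$.
\end{proof}

\subsection{Proof of Theorem \ref{path.tm}}

By Proposition \ref{small.pr}, outside a null set \eqref{spde} has a pathwise solution if and only if
$\cL\Phi=w_1$ has one. Propositions \ref{large.pr} and \ref{nec.pr} therefore give the criterion.

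Uniqueness is the Liouville property of $\cL$ (compare \cite{Fall}). Let $u$ solve $\cL u=0$, and let
$\varphi\in\cD$. By Lemma \ref{basic.lm}(i) and density, $\int(u*\varphi)\cL f=0$ for all $f\in\cS$. So
$u*\varphi$ annihilates $\cS_\infty$ and is a polynomial. Its degree is less than $\gamma$ because it lies in
$L^1_W$. As $\varphi$ is arbitrary, $u$ is such a polynomial too. Conversely, these polynomials solve
$\cL u=0$ by Lemma \ref{basic.lm}(ii). \qed

\subsection{Proof of Corollary \ref{su.cr}}

The last assertion is contained in Theorem \ref{path.tm}. Assume \eqref{entropy}, and let $\Phi=\Phi_0+U$ be
the solution constructed above for the centered noise $w-\lambda\bar a$.

Let $f\in\cD$ have vanishing moments of all orders less than $\gamma$. Then
\[
\int G_yf=\int\tilde G_yf=K*f(y)=I_{\gamma,1}f(y).
\]
This function of $y$ is bounded, and it is integrable by \eqref{Ik.bound}. Its Fourier transform
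$|\xi|^{-\gamma}\hat f(\xi)$ tends to zero at the origin, so its integral is zero. The constructions of
$\Phi_0$ and $U$ therefore give, almost surely,
\[
\Phi(f)=\sum_ia_iI_{\gamma,1}f(x_i)-\lambda\bar a\int I_{\gamma,1}f=P_\gamma w(f).
\]
Thus $P_\gamma w(f)-\Phi(f)$ depends only on the moments of $f$ of order less than $\gamma$. In other words,
$P_\gamma w-\Phi$ is a random polynomial of degree less than $\gamma$, and Lemma \ref{basic.lm}(ii) completes
the proof. \qed

\end{document}
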